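\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tA}{\mathrm{A}}
\newcommand{\tC}{\mathrm{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\SympTab}{SympTab}

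\title[A short proof of Lecouvey's formula: Rows]{A short proof of Lecouvey's formula for symplectic Kostka--Foulkes polynomials: Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Do\l\k{e}ga, Gerber and Torres that Lecouvey's charge computes the symplectic Kostka--Foulkes polynomials for one-row shapes and all weights. We relabel the letters of a word by winding numbers. The relabelling commutes with rotation and turns Knuth moves into symplectic moves, so it carries the cocyclage of type A to that of type C. The Weyl group action brings every row into the range where this applies.
\end{abstract}

\maketitle

\section{Introduction}

To a pair of dominant weights $\lambda,\mu$ of a complex simple Lie algebra one attaches the \emph{Kostka--Foulkes polynomial} $K_{\lambda,\mu}(q)$. Its value at $q=1$ is a weight multiplicity, and its coefficients are nonnegative because, up to normalization, it is an affine Kazhdan--Lusztig polynomial \cite{Kat82,Lus83}. One would like to know what these coefficients count.

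\begin{problem}\label{problem}
Write $K_{\lambda,\mu}(q)$ as the generating function of a combinatorial statistic on a set indexing a basis of the corresponding weight space.
\end{problem}

In type $\tA$ the answer is the \emph{charge} of Lascoux and Sch\"utzenberger \cite{LS78}, which counts how many times an operation called \emph{cocyclage} can be applied to a semistandard tableau. Lecouvey \cite{Lec05} defined a cocyclage and a charge $\ch_n$ on the symplectic tableaux of Kashiwara and Nakashima \cite{KN94}, and conjectured that they solve Problem~\ref{problem} in type $\tC_n$.

Other statistics are now known to work in type $\tC$: in weight zero \cite{LL20}, in rank two \cite{PT23}, and in general through the energy function on Kirillov--Reshetikhin crystals \cite{CKL24,GILL26}. For Lecouvey's own statistic, the case of one-row shapes was settled by Do\l\k{e}ga, Gerber and Torres \cite{DGT20}. Theirs is the only earlier proof that we know of, and our purpose is to give a much simpler one.

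\subsection{Main result and methodology}
Write $\SympTab_n(\lambda,\mu)$ for the set of symplectic tableaux of rank $n$, shape $\lambda$ and weight $\mu$. All definitions are recalled in Section~\ref{sec:C}.

\begin{conjecture}[\cite{Lec05}]\label{conj}
For all partitions $\lambda,\mu$ with at most $n$ parts,
\[
K^{\tC_n}_{\lambda,\mu}(q)=\sum_{T\in\SympTab_n(\lambda,\mu)}q^{\ch_n(T)}.
\]
\end{conjecture}

\begin{theorem}[\cite{DGT20}]\label{main}
Conjecture~\ref{conj} holds for $\lambda=(p)$, for all $n\geq1$, $p\geq0$ and all partitions $\mu$ with at most $n$ parts.
\end{theorem}

The left-hand side has a simple closed form, so the difficulty is to compute the charge of a row. In \cite{DGT20} this is done by an algorithm that produces every tableau in the cocyclage orbit. The algorithm is checked against a six-case description of insertion into a whole column. We need neither the orbit nor that description. Our proof has two steps.

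\begin{itemize}
\item The Weyl group action lets us raise the rank without changing the outcome of Lecouvey's procedure (Proposition~\ref{prop:rank}). In large rank, the letters that carry the weight never meet the pairs $(\ov i,i)$.
\item In this situation we add to each pair a winding number, read off from the word written on a circle. Rotation does not change winding numbers, and a Knuth move changes them exactly as the symplectic insertion rules require. This check on three letters identifies the two cocyclages (Theorem~\ref{thm:key}).
\end{itemize}

The insight that type $\tA$ governs the symplectic cocyclage of a row, with letters matched in nested pairs, belongs to \cite{DGT20}. On the orbit of a row of weight zero, our winding number is one more than the distance $\delta_\alpha$ between partner boxes used there. What we add is its definition on arbitrary words, which makes the verification local, and the change of rank, which removes the need to rematch the pairs when $\mu\neq0$. The compatibility of cyclage with the Weyl group action is due to Lascoux and Sch\"utzenberger in type $\tA$ (see \cite[Section~5.6]{Lot02}) and to Lecouvey in type $\tC$ \cite[Section~4.1]{Lec05}. We use no result of \cite{DGT20}.

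\subsection{Organization of the paper}
Section~\ref{sec:prelim} recalls insertion and charge in type $\tA$. Section~\ref{sec:C} does the same in type $\tC$, computes $K^{\tC_n}_{(p),\mu}(q)$, and shows how to raise the rank. In Section~\ref{sec:winding} we introduce winding numbers, state Theorem~\ref{thm:key} and deduce Theorem~\ref{main}. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:key}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tableaux}
For a partition $\nu=(\nu_1\geq\nu_2\geq\cdots)$ put $|\nu|=\sum_r\nu_r$ and $\|\nu\|=\sum_r(r-1)\nu_r$. In both types we use the alphabet
\[
\cC=\{\cdots<\ov2<\ov1<1<2<\cdots\},\qquad \ov{\ov i}=i.
\]
A \emph{tableau} is a semistandard Young tableau with entries in $\cC$, and its \emph{width} is its number of columns. The word $w(T)$ lists the columns of $T$ from right to left, each from top to bottom. The columns are the maximal strictly increasing factors of $w(T)$, so we may identify $T$ with $w(T)$. The \emph{rotation} of a word $xu$, where $x$ is a letter, is $\eta(xu)=ux$.

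\subsection{Cocyclage in type $\tA$}\label{sec:A}
A \emph{Knuth move} acts on three consecutive letters $abx$ with $a<b$ and $x\leq b$:
\begin{align*}
abx&\mapsto bax &&\text{if } a<x, \tag{K1}\\
abx&\mapsto axb &&\text{if } x\leq a. \tag{K2}
\end{align*}
Schensted's column insertion $x\to U$ can be carried out by such moves. Let $C_1,\dots,C_c$ be the columns of $U$ from left to right, with $C_1=a_1\cdots a_h$, and start from the word $w(U)x=C_c\cdots C_1x$.
\begin{itemize}
\item If there is no column, or if $a_h<x$, stop. The letter $x$ then forms a new column, or lengthens $C_1$, respectively.
\item Otherwise apply $h-1$ moves to the factor $a_1\cdots a_hx$, the first at its last three positions and each of the others one position further to the left. The factor becomes $yC_1'$, with $y$ a letter and $C_1'$ the new column. Repeat with $C_c\cdots C_2\,y$.
\end{itemize}
The final word is $w(x\to U)$. If $S$ is a tableau of width at least two, then $w(S)=x\,w(U)$ for a letter $x$ and a tableau $U$, and the \emph{cocyclage} of $S$ is $\cyc_\tA(S)=x\to U$.

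The \emph{content} of a word lists the multiplicities of the letters that occur in it, from the smallest letter to the largest. When the content is a partition, the charge $\ch_\tA$ is defined as follows. Scan the word from left to right, returning to the left end whenever necessary. Select the first copy of the smallest letter, then the next copy of the second smallest letter, and so on up to the largest. The \emph{index} of a selected letter is the number of returns made before reaching it. Erase the selected letters and start afresh, until no letter is left. The charge is the sum of all indices. It is invariant under Knuth moves \cite{LS78}, \cite[Proposition~2.4.21]{But94}; our words are the mirror images of those in these references. The following consequences are classical.

\begin{lemma}\label{lem:A}
Let $S$ be a nonempty tableau whose content is a partition $\nu$.
\begin{enumerate}
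\item If $S$ is a row, then $\ch_\tA(S)=\|\nu\|$. If $S$ is a column, then $\ch_\tA(S)=0$.
\item If $S$ has width $\nu_1$, deleting its first row does not change its charge.
\item If $S$ has width greater than $\nu_1$, then $\ch_\tA(\cyc_\tA S)=\ch_\tA(S)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each copy of the $r$-th smallest letter has index $r-1$ in a row, and index $0$ in a column.
(2) Reading the rows from top to bottom, each from right to left, gives a word Knuth equivalent to $w(S)$. It begins with all the copies of the smallest letter. These have index $0$ and do not affect the other indices.
(3) The first letter of $w(S)$ is not the smallest. Moving it to the end preserves the selections, lowers its index by one, and changes no other index.
\end{proof}

\section{Symplectic insertion, cocyclage and charge}\label{sec:C}

\subsection{Kostka--Foulkes polynomials}
The positive roots of type $\tC_n$ are $2e_r$ and $e_r\pm e_s$ for $r<s$, and the dominant weights are the partitions with at most $n$ parts. The polynomial $K^{\tC_n}_{\lambda,\mu}(q)$ is the coefficient of the Hall--Littlewood polynomial $P_\mu$ in the Weyl character $\chi_\lambda$. By \cite{Kat82},
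\[
K^{\tC_n}_{\lambda,\mu}(q)=\sum_{\sigma\in W}\operatorname{sgn}(\sigma)\,\big[x^{\sigma(\lambda+\rho)-\mu-\rho}\big]\prod_{\alpha>0}\frac1{1-qx^\alpha},
\]
where $W$ is the Weyl group and $\rho$ is half the sum of the positive roots. By Weyl's character formula and the symmetry $\chi_\lambda(x^{-1})=\chi_\lambda(x)$, this is the constant term
\begin{equation}\label{eq:CT}
K^{\tC_n}_{\lambda,\mu}(q)=[x^0]\;x^\mu\chi_\lambda(x)\prod_{\alpha>0}\frac{1-x^\alpha}{1-qx^\alpha}.
\end{equation}
The next formula is equivalent to \cite[Proposition~3.2.3]{Lec05}. We include a direct proof.

\begin{proposition}\label{prop:K}
For $\mu=(\mu_1\geq\dots\geq\mu_n\geq0)$,
\[
\sum_{p\geq0}K^{\tC_n}_{(p),\mu}(q)\,z^p=\frac{q^{\|\mu\|}z^{|\mu|}}{(1-qz^2)(1-q^3z^2)\cdots(1-q^{2n-1}z^2)}.
\]
\end{proposition}

\begin{proof}
Call the left-hand side $G_{n,\mu}(z)$, and work with power series in $q$ and $z$. The module of highest weight $(p)$ is $\operatorname{Sym}^p\mathbb C^{2n}$, so $\sum_p\chi_{(p)}z^p=\prod_r(1-zx_r)^{-1}(1-z/x_r)^{-1}$. Substitute this in \eqref{eq:CT}. The factors that involve $x_1$ have product $f(x_1)/(1-z/x_1)$, where
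\[
f(y)=\frac{y^{\mu_1}}{1-zy}\cdot\frac{1-y^2}{1-qy^2}\prod_{s=2}^n\frac{(1-yx_s)(1-y/x_s)}{(1-qyx_s)(1-qy/x_s)}.
\]
As $f$ contains no negative power of $y$, the constant term of that product in $x_1$ is $f(z)$. Multiplying by the remaining factors gives
\[
G_{n,\mu}(z)=\frac{z^{\mu_1}}{1-qz^2}\,G_{n-1,(\mu_2,\dots,\mu_n)}(qz),\qquad G_{0,\emptyset}=1,
\]
and the formula follows by induction.
\end{proof}

\subsection{Symplectic tableaux}
For a word $w$, let $d_i(w)$ be the number of letters $\ov i$ minus the number of letters $i$. We say that $w$ is \emph{$n$-dominant of weight $\mu$} if $d_i(w)=0$ for $i>n$ and $(d_n(w),\dots,d_1(w))$ is the partition $\mu=(\mu_1,\dots,\mu_n)$.

The \emph{symplectic tableaux of rank $n$} are the tableaux on $\{\ov n,\dots,n\}$ that satisfy the Kashiwara--Nakashima conditions \cite{KN94}, in the conventions of \cite[Section~2.2]{Lec05}. Those of shape $\lambda$ and weight $\mu$ form $\SympTab_n(\lambda,\mu)$. A \emph{symplectic tableau} is one of some rank, hence of every larger rank. We shall never have to check the conditions, because they are vacuous for rows and are known to be preserved by the operations recalled below.

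Given $\mu$ and a sequence $\bt=(t_1\leq\dots\leq t_k)$ of positive integers, let $R_n(\mu,\bt)$ be the row made of $\mu_r$ letters $\ov{n+1-r}$ for each $r$, together with $\ov{t_k},\dots,\ov{t_1},t_1,\dots,t_k$. The sequence $\bt$ lists the unbarred letters of this row, and
\begin{equation}\label{eq:rows}
\SympTab_n((p),\mu)=\{R_n(\mu,\bt): 1\leq t_1\leq\dots\leq t_k\leq n,\ |\mu|+2k=p\}.
\end{equation}

\subsection{Symplectic insertion}
A \emph{symplectic move} acts on three consecutive letters $abx$ with $a<b$ and $x\leq b$, by the one rule below that applies:
\begin{align*}
a\,b\,x&\mapsto b\,a\,x &&\text{if } a<x \text{ and } a\neq\ov b, \tag{I1}\\
a\,b\,x&\mapsto a\,x\,b &&\text{if } x\leq a \text{ and } x\neq\ov b, \tag{I2}\\
\ov b\,b\,x&\mapsto (b+1)\,(\ov{b+1})\,x &&\text{if } \ov b\leq x, \tag{I3}\\
a\,b\,\ov b&\mapsto a\,(\ov{b-1})\,(b-1) &&\text{if } \ov b<a. \tag{I4}
\end{align*}
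Lecouvey's insertion of a letter into a symplectic tableau \cite[Section~2.3]{Lec05} is the procedure of Section~\ref{sec:A} with symplectic moves in place of Knuth moves. Its result is a symplectic tableau, possibly of larger rank.

\subsection{Symplectic cocyclage and charge}\label{sec:charge}
If $T$ is a symplectic tableau of width at least two, then $w(T)=x\,w(U)$ with $U$ symplectic. We put $\cyc_\tC(T)=x\to U$, using symplectic insertion. This operation preserves every $d_i$.

For a word with no letter $n$, the \emph{reduction} $\red_n$ erases all letters $\ov n$, and replaces $i$ by $i+1$ and $\ov i$ by $\ov{i+1}$ for $1\leq i<n$. The other letters are unchanged.

\emph{Lecouvey's procedure in rank $n$} starts from an $n$-dominant symplectic tableau $T$ and repeatedly applies the first of the following rules whose condition is met.
\begin{enumerate}
\item[(P1)] If $T$ is a column of weight zero, possibly empty, stop.
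\item[(P2)] If $d_n(T)$ equals the width of $T$, replace $T$ by $\red_n(T)$.
\item[(P3)] Otherwise replace $T$ by $\cyc_\tC(T)$.
\end{enumerate}
In case (P2), where the cocyclage is called unauthorized, every column contains $\ov n$ and no column contains $n$. All tableaux produced are symplectic and $n$-dominant, and the procedure terminates \cite[Section~4]{Lec05}. Let $\Col_n(T)$ be the final column and $m_n(T)$ the number of cocyclages (P3) performed; reductions are not counted. The \emph{charge} of $T$ is
\begin{equation}\label{eq:charge}
\ch_n(T)=m_n(T)+2\sum_{i\in E}(n-i),
\end{equation}
where $E$ is the set of unbarred letters $i$ of $\Col_n(T)$ such that $i+1\notin\Col_n(T)$.

\subsection{Raising the rank}
We recall the action on words of the simple reflection $s_i$, $i\geq1$ \cite[Section~2.2]{Lec05}. Mark the letters $\ov{i+1}$ and $i$ with $+$, mark $\ov i$ and $i+1$ with $-$, and ignore all other letters. Cancel factors $+-$ until a word $-^a+^b$ remains. Then $s_i$ turns this word into $-^b+^a$, where a change of sign means $i\leftrightarrow i+1$ or $\ov i\leftrightarrow\ov{i+1}$. Equivalently, one cancels factors $+-$ with the word written on a circle, and changes all the surviving signs. Hence $s_i$ commutes with $\eta$. It exchanges $d_i$ and $d_{i+1}$, and it fixes every word with $d_i=d_{i+1}$.

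We use two standard facts, which hold because $s_i$ acts through the crystal operators (in any sufficiently large rank). First, $s_i$ sends a symplectic tableau to a symplectic tableau of the same shape \cite{KN94}. Second, it commutes with the insertion map $w(U)x\mapsto w(x\to U)$ \cite{Lec02}. Since $\cyc_\tC$ is a rotation followed by an insertion, $s_i$ commutes with $\cyc_\tC$.

\begin{proposition}\label{prop:rank}
Let $\gamma=s_1s_2\cdots s_n$, with $s_n$ acting first. For every $n$-dominant symplectic tableau $T$, the tableau $\gamma T$ is $(n+1)$-dominant, and
\[
m_{n+1}(\gamma T)=m_n(T),\qquad \Col_{n+1}(\gamma T)=\Col_n(T).
\]
Moreover $\gamma R_n(\mu,\bt)=R_{n+1}(\mu,\bt)$.
\end{proposition}

\begin{proof}
The tableau $\gamma T$ has the shape of $T$, with $d_1(\gamma T)=0$ and $d_{i+1}(\gamma T)=d_i(T)$ for all $i\geq1$. So it is $(n+1)$-dominant, and the same rule applies to $T$ in rank $n$ and to $\gamma T$ in rank $n+1$. In case (P1) we have $\gamma T=T$, and in case (P3) we have $\cyc_\tC(\gamma T)=\gamma\cyc_\tC(T)$. By induction on the length of the procedure, it suffices to show that
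\begin{equation}\label{eq:red}
\red_{n+1}(\gamma T)=\gamma\red_n(T)\quad\text{in case (P2).}
\end{equation}

In this case the only letters marked $+$ for $s_n$ are the letters $\ov{n+1}$, and each cancels with the $\ov n$ just below it. Thus $s_n$ turns every $n+1$ into $n$, and turns $\ov n$ into $\ov{n+1}$ in the columns without $\ov{n+1}$. In other words, it acts on each column, viewed as a set, by the exchanges $n\leftrightarrow n+1$ and $\ov n\leftrightarrow\ov{n+1}$. Now $\red_{n+1}$ erases the images of the letters $\ov n$, restores the letters $n+1$ and $\ov{n+1}$ of $T$, and treats all other letters as $\red_n$ does. Therefore $\red_{n+1}(s_nT)=\red_n(T)$.

For $i<n$ we have $\red_{n+1}\circ\, s_i=s_{i+1}\circ\red_{n+1}$ on words with no letter $n+1$, since $\red_{n+1}$ merely renames the marked letters. Hence
\[
\red_{n+1}(\gamma T)=s_2\cdots s_n\red_n(T).
\]
The left-hand side has $d_1=0$ and $d_2=d_1(\gamma T)=0$, so it is fixed by $s_1$. This gives \eqref{eq:red}.

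Finally, in a row with $d_i,d_{i+1}\geq0$, the letters marked for $s_i$ form a word
\[
(i+1)^a\;i^b\;(\ov i)^{b+d_i}\;(\ov{i+1})^{a+d_{i+1}}.
\]
On the circle every $i$ cancels with an $\ov i$, and every $i+1$ with an $\ov{i+1}$. So $\gamma$ preserves the unbarred letters of $R_n(\mu,\bt)$. These letters and the numbers $d_i$ determine the resulting row.
\end{proof}

\section{Insertion and winding}\label{sec:winding}

\subsection{Main construction}
Fix $n$, a partition $\mu$ with $\ell\leq n$ nonzero parts, and positive integers $\bt=(t_1\leq\dots\leq t_k)$. Except in Section~\ref{sec:final}, we assume from now on that
\begin{equation}\label{eq:sep}
t_j+2j-2\leq n-\ell\qquad(1\leq j\leq k).
\end{equation}
In particular $k\leq n-\ell$. Let $\cW$ be the set of all rearrangements of the word of $R_n(\mu,(1,2,\dots,k))$. A word in $\cW$ contains each of the \emph{paired} letters $\ov k,\dots,\ov1,1,\dots,k$ exactly once. Its other letters are copies of $\ov n,\dots,\ov{n-\ell+1}$, and we call them \emph{single}. Its content is the partition
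\[
\nu=(\mu_1,\dots,\mu_\ell,1^{2k}).
\]

\begin{definition}
For $w\in\cW$ and $1\leq j\leq k$, the \emph{winding number} $\omega_j(w)$ is the number of arrows $a\to b$ of the loop
\[
L_j:\qquad \ov j\to\cdots\to\ov2\to\ov1\to1\to2\to\cdots\to j\to\ov j
\]
such that $a$ stands to the left of $b$ in $w$. Put
\[
\phi_w(j)=t_j+\omega_j(w)-1,\qquad \phi_w(\ov j)=\ov{\phi_w(j)},\qquad \phi_w(a)=a\ \text{ for $a$ single}.
\]
The word $\Phi_\bt(w)$ is obtained by applying $\phi_w$ to each letter of $w$. For a tableau $S\in\cW$, the filling $\Phi_\bt(S)$ is obtained by applying $\phi_{w(S)}$ to each entry of $S$.
\end{definition}

The $2j$ arrows of a loop cannot all point the same way, so $1\leq\omega_j(w)\leq2j-1$. By \eqref{eq:sep},
\begin{equation}\label{eq:range}
1\leq\phi_w(j)\leq n-\ell .
\end{equation}
Note also that $\Phi_\bt(w)$ is $n$-dominant of weight $\mu$.

Write $w$ clockwise around a circle, and travel along each arrow $a\to b$ counterclockwise. We pass between the two ends of $w$ exactly when $a$ is to the left of $b$. So $\omega_j(w)$ is the number of turns that $L_j$ makes. This number does not depend on where the circle is cut, and therefore
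\begin{equation}\label{eq:rot}
\Phi_\bt(\eta w)=\eta\,\Phi_\bt(w).
\end{equation}

\begin{example}
Let $\mu=0$ and $\bt=(1,1)$. The table shows the successive type $\tA$ cocyclages of the row in $\cW$, with bars between the columns. We always have $\omega_1=1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c@{\qquad}c@{\qquad}c}
w&\omega_2(w)&\Phi_\bt(w)\\ \hline
2\mid1\mid\ov1\mid\ov2&1&1\mid1\mid\ov1\mid\ov1\\
1\mid\ov1\mid\ov2\,2&1&1\mid\ov1\mid\ov1\,1\\
\ov1\,2\mid\ov2\,1&2&\ov1\,2\mid\ov2\,1\\
2\mid1\mid\ov2\,\ov1&2&2\mid1\mid\ov2\,\ov1\\
1\mid\ov2\,\ov1\,2&2&1\mid\ov2\,\ov1\,2\\
2\mid\ov2\,\ov1\,1&3&3\mid\ov3\,\ov1\,1\\
\ov2\,\ov1\,1\,2&3&\ov3\,\ov1\,1\,3
\end{array}
\]
On the right we find the successive symplectic cocyclages of $R_n(0,(1,1))$, an orbit also computed in \cite{DGT20}.
\end{example}

\subsection{Cocyclage and winding}
The example illustrates the following theorem, which is proved in Section~\ref{sec:proof}.

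\begin{theorem}\label{thm:key}
Let $S\in\cW$ be a tableau of width at least two such that $\Phi_\bt(S)$ is a symplectic tableau. Then
\[
\cyc_\tC\big(\Phi_\bt(S)\big)=\Phi_\bt\big(\cyc_\tA(S)\big).
\]
In particular the right-hand side is again a symplectic tableau.
\end{theorem}

\begin{corollary}\label{cor:key}
Let $S\in\cW$ be a tableau such that $T=\Phi_\bt(S)$ is a symplectic tableau. Then $m_n(T)=\ch_\tA(S)$, and the unbarred letters of $\Col_n(T)$ are $t_j+\ell+2j-2$ for $1\leq j\leq k$.
\end{corollary}

\begin{proof}
We use induction on $\ch_\tA(S)+\ell$, and distinguish which rule applies to $T$.

In case (P1), $\ell=0$ and $S$ is the column $\ov k\cdots\ov1\,1\cdots k$. Then $\ch_\tA(S)=0$ and $\omega_j=2j-1$, as required.

In case (P2), $\ell\geq1$ and the first rows of $S$ and $T$ consist of the $\mu_1$ letters $\ov n$. Delete this row from $S$ and replace each remaining single letter $\ov i$ by $\ov{i+1}$. The resulting tableau $S'$ has the same winding numbers as $S$, and the same charge by Lemma~\ref{lem:A}(2). The data $\mu'=(\mu_2,\dots,\mu_\ell)$, $\ell'=\ell-1$ and $t'_j=t_j+1$ satisfy \eqref{eq:sep}. By \eqref{eq:range}, all entries below the first row of $T$ lie strictly between $\ov n$ and $n$, so $\red_n(T)=\Phi_{\bt'}(S')$. As $t'_j+\ell'=t_j+\ell$, the claim follows from the claim for $S'$.

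In case (P3), the width of $S$ exceeds $\nu_1=\max(\mu_1,1)$. By Theorem~\ref{thm:key} and Lemma~\ref{lem:A}(3), the claim follows from the claim for $\cyc_\tA(S)$.
\end{proof}

\subsection{Lecouvey's conjecture}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $T=R_n(\mu,\bt)$ be any row in \eqref{eq:rows}. Choose $N\geq n$ so large that \eqref{eq:sep} holds with $N$ in place of $n$, and put $T'=R_N(\mu,\bt)$. Applying Proposition~\ref{prop:rank} $N-n$ times gives $m_n(T)=m_N(T')$ and $\Col_n(T)=\Col_N(T')$.

All winding numbers of the row $S=R_N(\mu,(1,\dots,k))$ equal $1$, so $T'=\Phi_\bt(S)$. By Corollary~\ref{cor:key} in rank $N$ and Lemma~\ref{lem:A}(1),
\[
m_n(T)=\|\nu\|=\|\mu\|+2k\ell+k(2k-1),
\]
and the unbarred letters of $\Col_n(T)$ are the numbers $t_j+\ell+2j-2$. Any two of these differ by at least $2$, so all of them belong to the set $E$ in \eqref{eq:charge}. Hence
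\[
\ch_n(T)=m_n(T)+2\sum_{j=1}^k(n-t_j-\ell-2j+2)=\|\mu\|+\sum_{j=1}^k\big(2(n-t_j)+1\big).
\]
Summing over all $k\geq0$ and all $1\leq t_1\leq\dots\leq t_k\leq n$, we obtain
\[
\sum_{p\geq0}z^p\sum_{T\in\SympTab_n((p),\mu)}q^{\ch_n(T)}=q^{\|\mu\|}z^{|\mu|}\prod_{t=1}^n\frac1{1-q^{2(n-t)+1}z^2}.
\]
This is the series of Proposition~\ref{prop:K}.
\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:proof}

The map $\phi_w$ need not be injective. We first show that the coincidences it creates are invisible to a move.

\begin{lemma}\label{lem:order}
Let $a,b$ be letters of $w\in\cW$, and write $\phi=\phi_w$.
\begin{enumerate}
\item If $a\leq b$, then $\phi(a)\leq\phi(b)$.
\item If $a<b$ and $b$ stands one or two places to the right of $a$, then $\phi(a)<\phi(b)$.
\item If $a$ and $b$ are adjacent in $w$ and $a\neq\ov b$, then $\phi(a)\neq\ov{\phi(b)}$.
\end{enumerate}
\end{lemma}

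\begin{proof}
If $a$ or $b$ is single, all three claims follow from \eqref{eq:range}. So let both be paired.

For $1\leq i<j\leq k$, the loop $L_j$ is obtained from $L_i$ by replacing the arrow $i\to\ov i$ with the path $i\to\dots\to j\to\ov j\to\dots\to\ov i$. On the circle, this path covers the counterclockwise arc from $i$ to $\ov i$ and makes some number of additional full turns. Thus $\omega_i\leq\omega_j$. Since $t_i\leq t_j$, we get $\phi(i)\leq\phi(j)$, which proves (1).

If $\phi(i)=\phi(j)$, there is no additional turn, so that arc passes through $j$ and then through $\ov j$. Reading clockwise, we conclude:
\begin{equation}\label{eq:tie}
\text{if $i<j$ and $\phi(i)=\phi(j)$, then $j,\ i,\ \ov i,\ \ov j$ occur in $w$ in this cyclic order.}
\end{equation}
A counterexample to (2) would have $(a,b)=(i,j)$ or $(\ov j,\ov i)$ with $i,j$ as in \eqref{eq:tie}. But then the other two of these four letters would both stand between $a$ and $b$. A counterexample to (3) would have $\{a,b\}=\{j,\ov i\}$ or $\{i,\ov j\}$ with $i,j$ as in \eqref{eq:tie}. But then one of the other two letters would stand between $a$ and $b$.
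\end{proof}

\begin{lemma}\label{lem:move}
If a Knuth move turns $w\in\cW$ into $w'$, then the symplectic move at the same positions is defined on $\Phi_\bt(w)$ and turns it into $\Phi_\bt(w')$.
\end{lemma}

\begin{proof}
Let the move act on $abx$. It exchanges $b$ with a neighbour $y<b$, where $y=a$ for (K1) and $y=x$ for (K2). The third letter lies weakly between $y$ and $b$ in the alphabet. If $y$ and $b$ are both paired, it lies strictly between them, because paired letters are not repeated. So the only arrow of any loop that can join $y$ and $b$ is the closing arrow $b\to\ov b$ of $L_b$. Consequently:
\begin{itemize}
\item if $y\neq\ov b$, no winding number changes;
\item if $y=\ov b$, only $\omega_b$ changes, by $+1$ for (K1) and by $-1$ for (K2).
\end{itemize}
Let $A,B,X$ be the images of $a,b,x$ under $\phi_w$. By Lemma~\ref{lem:order}(1) and (2), $X\leq B$ and $A<B$, so the symplectic move is defined.

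\emph{Move} (K1). Here $A<X$ by Lemma~\ref{lem:order}(2). If $a\neq\ov b$, then $A\neq\ov B$ by Lemma~\ref{lem:order}(3), and (I1) gives $BAX$. If $a=\ov b$, then $A=\ov B$, and (I3) gives $(B+1)(\ov{B+1})X$.

\emph{Move} (K2). Here $X\leq A$. If $x\neq\ov b$, then $X\neq\ov B$ by Lemma~\ref{lem:order}(3), and (I2) gives $AXB$. If $x=\ov b$, then $a\neq\ov b$, as this letter occurs only once. Lemma~\ref{lem:order}(3) then shows that $X=\ov B<A$, and (I4) gives $A(\ov{B-1})(B-1)$.

In each case the result agrees with the change of winding numbers found above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Run the insertions that define $\cyc_\tA(S)$ and $\cyc_\tC(\Phi_\bt(S))$ side by side. By \eqref{eq:rot}, they start from words $v$ and $\Phi_\bt(v)$, cut into columns of the same heights. Suppose that the current words are still related in this way when the insertions reach a column. The stopping test compares the last letter $a$ of that column with the next letter $x$ of the word. By Lemma~\ref{lem:order}(1) and (2), $a<x$ if and only if $\phi_v(a)<\phi_v(x)$. So either both insertions stop, or both apply moves at the same positions. In the latter case the words remain related by $\Phi_\bt$, by Lemma~\ref{lem:move}. Hence the two final tableaux have the same shape, and $\Phi_\bt$ sends the first to the second.
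\end{proof}

\end{document}
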